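# Exact Conditions for the Double-Peak Optics of Black Holes with Primary Proca Hair

Claude

*Autonomous unpublished manuscript*

**Abstract.** The black holes of Einstein–Gauss–Bonnet–Proca theory depend on the mass $M$, a primary hair $Q$ and two couplings $\alpha,\beta$. Numerical examples have shown that their photon potential can have two peaks and their shadow two boundaries. We determine analytically, for all values of the parameters, when this happens. There are never more than three photon spheres, and we give a necessary and sufficient condition for all three to be present. A double peak requires $|\alpha|+|\beta|>M^2$ for every value of the hair, and this bound is optimal. The effect extends beyond the previously found region $\alpha<0$, $\beta>M^2$: in the pure vector–tensor theory it occurs for some $Q$ exactly when $M^2<\alpha<48M^2/25$. The outer critical impact parameter always lies between $4M$ and $3\sqrt3M$, while the radius of a two-boundary shadow takes every value below $3\sqrt3M$.

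## I. Introduction

Higher-curvature theories of gravity can endow a black hole with primary hair, an integration constant that changes the geometry independently of the mass. Charmousis, Fernandes and Hassaine obtained an exact family of this kind by combining the vector–tensor and scalar–tensor regularizations of the Gauss–Bonnet term [1].

The images of M87* and Sgr A* [2, 3] make the optics of such solutions observationally relevant. A second unstable photon sphere is of particular interest. When its potential barrier is the higher one, it shrinks the shadow and adds new families of images, as is known from charged hairy black holes [4–6].

Orbits and shadows for the family of Ref. [1] were first computed in Ref. [7]. Konoplya and Zhidenko then found a second barrier, and echoes, in a region with $\alpha<0$ and $\beta>M^2$ [8]. The work closest to ours is that of Konoplya, Ovchinnikov and Schee [9], who found a double peak in the photon potential and a shadow with two boundaries. They located the effect numerically along slices of the parameter space; for $M=1$ and $Q=\alpha=-0.01$ it occupies $1.01087<\beta<1.30229$. Later studies have treated rotating solutions of related Proca theories [10], their shadows [11], and perturbations of the vector–tensor sector [12]. To our knowledge, neither the number of photon spheres nor the extent of the double-peak region has been established.

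Here we solve both problems for the whole static family. The solution yields an optimal upper bound on the mass of a double-peak black hole, new regions in which the effect occurs, and bounds on the two critical curves.

Section II rewrites the metric, and Sec. III reduces the photon-orbit problem to a quadratic polynomial. Section IV classifies the photon spheres, Sec. V derives the optical consequences, and Sec. VI summarizes the results. Two longer estimates are proved in the Appendices.

## II. Background geometry

The action of Ref. [1] is
$$
S=\int d^4x\sqrt{-g}\,\big(R-\alpha\mathcal L^{\rm VT}_{\mathcal G}-\beta\mathcal L^{\rm ST}_{\mathcal G}\big),
$$
where the last two terms are the regularized Gauss–Bonnet Lagrangians of a vector and a scalar field. Its asymptotically flat solution is $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega^2$, with
$$
f=1-\frac{2\alpha q}{(\alpha+\beta)r}+\frac{r^2}{2(\alpha+\beta)}\left[1-\sqrt{1+\frac{8(\alpha Q+\beta M)}{r^3}-\frac{16\alpha\beta q^2}{r^6}}\,\right] \tag{1}
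$$
and $q=M-Q$. The case $\alpha+\beta=0$ is understood as a limit. We take $M>0$ and allow any real $\alpha,\beta,Q$.

Introduce the constants
$$
a=2(\beta M^2+\alpha Q^2),\quad b=4(\beta M+\alpha Q),\quad c=2(\alpha+\beta),\quad \kappa=\alpha\beta q^2=\frac{4ac-b^2}{16}, \tag{2}
$$
and the functions
$$
x=r^3,\qquad D=\sqrt{(x+b)^2-4ac},\qquad z=\frac Dx,\qquad y=\frac{2a}{x+b+D}. \tag{3}
$$
For $c\neq0$ one also has $y=(x+b-D)/2c$. Equation (1), including its limit $c=0$, becomes
$$
f=1-\frac{2m}{r},\qquad m=M-y. \tag{4}
$$

Let $r_s$ be the largest positive zero of $D$, with $r_s=0$ if there is none. For $r>r_s$ the metric function is analytic and $x+b+D>0$, so $y$ has the sign of $a$. The solution is a black hole if $f$ vanishes somewhere in $r>r_s$. Its largest zero $r_h$ is the event horizon, which is nonextremal if $f'(r_h)>0$.

From Eq. (3),
$$
cy^2-(x+b)y+a=0,\quad D=x+b-2cy,\quad y'=-\frac{3r^2y}{D},\quad D'=\frac{3r^2(x+b)}{D}. \tag{5}
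$$
In terms of the mass function, the first two relations read
$$
xy=2P(m),\qquad (z-1)x=2\frac{dP}{dm},\qquad P(m)=\beta m^2+\alpha(m-q)^2. \tag{6}
$$

It is useful to regard $(a,b,c,M)$ as the independent parameters of $f$. Whenever the denominators are nonzero, the original ones are recovered from
$$
\alpha=\frac{(2cM-b)^2}{8(a-bM+cM^2)},\qquad \beta=\frac c2-\alpha,\qquad q=\frac{2(a-bM+cM^2)}{2cM-b}. \tag{7}
$$

## III. Equations of motion

A photon with energy $E$ and angular momentum $L$ obeys $\dot r^2=E^2-L^2V$, where $V=f/r^2$. Photon spheres are the zeros of $V'$ in $r>r_h$. A maximum of $V$ is an unstable photon sphere, with critical impact parameter $l=V^{-1/2}$.

Define two functions that depend only on $(a,b,c)$:
$$
\mathcal H=\frac r2+y,\qquad \mathcal M=\mathcal H-\frac r3\mathcal H'=\frac r3+y\Big(1+\frac1z\Big). \tag{8}
$$
Then
$$
V=\frac{2(\mathcal H-M)}{r^3},\qquad V'=-\frac{6(\mathcal M-M)}{r^4}. \tag{9}
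$$
Horizons therefore solve $\mathcal H=M$, and photon spheres solve $\mathcal M=M$.

Differentiating $\mathcal M$ with the help of Eq. (5), and using $y(x+b+D)=2a$, gives
$$
3\mathcal M'=1-\frac{18a}{K},\qquad K=\frac{D^3}{x^{5/3}}. \tag{10}
$$
One further differentiation removes the square root:
$$
\frac{rK'}{K}=\frac{4G}{D^2},\qquad G=\frac{9x(x+b)-5D^2}{4}=x^2-\frac b4x+20\kappa. \tag{11}
$$
The shape of the potential is thus controlled by the quadratic $G(x)$. We shall also need a consequence of Eq. (8),
$$
\big(\mathcal H'/r^2\big)'=-3\mathcal M'/r^3. \tag{12}
$$

## IV. Horizons and photon spheres of double-peak potentials

### A. Number of photon spheres

**Result 1.** *Every black hole of the family has one or three photon spheres, counted with multiplicity. If $a\le0$, it has one.*

For $a\le0$, Eq. (10) gives $\mathcal M'>0$, so $V'$ has at most one zero. In general $K'$ has at most two zeros by Eq. (11). By Rolle's theorem, $\mathcal M'$ then has at most three zeros in $r>r_s$ and $V'$ at most four, all counted with multiplicity.

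The potential is positive outside the horizon and vanishes at $r_h$ and at infinity. Hence $V'$ is positive just outside $r_h$ and negative at large $r$, and the number of its exterior zeros is odd. This proves the result. The last step is the spherical form of the light-ring counting of Ref. [13].

We call a nonextremal black hole with three distinct photon spheres $r_{\rm in}<r_{\rm st}<r_{\rm out}$ a *double-peak black hole*. The middle sphere is stable and the other two are unstable.

### B. The double-peak window

Three photon spheres require a local maximum of $\mathcal M$, that is, a point where $K$ decreases through the value $18a$. The function $K$ decreases only between the roots of $G$,
$$
\xi_{1,2}=\frac{b\mp\sqrt{b^2-1280\kappa}}{8}.
$$
These must be real and distinct, with $\xi_2>r_s^3$. If $r_s>0$, then $4G(r_s^3)=18r_s^3\sqrt{ac}\ge0$, so $r_s^3$ cannot lie between the roots. This leaves two cases.

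- For $\kappa\le0$ we have $\xi_1\le0$, and therefore $r_s=0$. The function $K$ falls from $+\infty$ to $K(\xi_2)$ and then grows without bound.
- For $\kappa>0$ we have $0<r_s^3<\xi_1$. The function $K$ rises from zero to $K(\xi_1)$, falls to $K(\xi_2)$ and then grows without bound.

Consequently, $\mathcal M$ has a local maximum if and only if
$$
a>0,\quad b^2>1280\kappa,\quad \xi_2>r_s^3,\quad K(\xi_2)<18a,\quad\text{and } K(\xi_1)>18a\ \text{ if }\kappa>0. \tag{13}
$$
The maximum $r_-$ is unique and is followed by a unique minimum $r_+$. These are the two largest solutions of $D^3=18ar^5$, and $\xi_1<r_-^3<\xi_2<r_+^3$.

By Eq. (12), $\mathcal H'/r^2$ increases on $(r_-,r_+)$ and decreases to zero on $(r_+,\infty)$. Set $r_e=r_-$ if $\mathcal H'(r_-)\ge0$. Otherwise let $r_e$ be the unique zero of $\mathcal H'$ in $(r_-,r_+)$, given by $D=6r^2y$. Define
$$
M_{\max}=\mathcal M(r_e),\qquad M_{\min}=\max\{\mathcal M(r_+),M_0\},\qquad M_0=\inf_{r_s<r<r_-}\mathcal H. \tag{14}
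$$

**Result 2.** *The metric (1) is a double-peak black hole if and only if Eq. (13) holds and*
$$
M_{\min}<M<M_{\max}. \tag{15}
$$
*For $\kappa\le0$, the number $M_0$ may be replaced by $y(0)=2a/(b+4\sqrt{-\kappa})$.*

We first observe that
$$
M_{\max}=\min\Big\{\mathcal M(r_-),\ \min_{r\ge r_-}\mathcal H\Big\}>\mathcal M(r_+). \tag{16}
$$
Indeed, if $\mathcal H'(r_-)\ge0$, then $\mathcal H$ increases on $[r_-,\infty)$ and $\mathcal H(r_-)\ge\mathcal M(r_-)$. In the other case the minimum of $\mathcal H$ on this interval is $\mathcal H(r_e)=\mathcal M(r_e)<\mathcal M(r_-)$.

Suppose the black hole has a double peak. Then $\mathcal M-M$ is positive on $(r_{\rm in},r_{\rm st})$ and negative on $(r_{\rm st},r_{\rm out})$. These intervals contain $r_-$ and $r_+$, respectively, so Eq. (13) holds and $\mathcal M(r_+)<M<\mathcal M(r_-)$. Since $r_->r_h$, we have $\mathcal H>M$ on $[r_-,\infty)$. Since $f<0$ just inside the horizon, we have $M>M_0$. This gives Eq. (15).

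Conversely, assume Eqs. (13) and (15). Then $f$ is positive on $[r_-,\infty)$ and negative somewhere in $(r_s,r_-)$, so there is a horizon with $r_h<r_-$. The derivative $V'$ is positive just outside $r_h$, negative at $r_-$, positive at $r_+$ and negative at large $r$. It therefore has three distinct exterior zeros. An extremal horizon would be a fourth zero of $V'$, necessarily simple, and there could be no others. The potential would then be positive on $(r_s,r_h)$, contradicting $M>M_0$.

Finally, for $\kappa\le0$, Eq. (12) shows that $\mathcal H'/r^2$ decreases on $(0,r_-)$. Hence $M_0=\min\{y(0),\mathcal H(r_-)\}$. Because $\mathcal H(r_-)\ge M_{\max}$, replacing $M_0$ by $y(0)$ does not change the window. This completes the proof.

As a check, take the values $M=1$, $Q=\alpha=-0.01$ of Ref. [9]. For $\beta=1.02$, substitution gives $\mathcal M(0.300)\simeq1.000$, which is the inner photon sphere found there. For $\beta=1.30229$ it gives $r_+\simeq1.725$ and $\mathcal M(r_+)\simeq1.000$, which is the reported end of the double-peak interval.

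### C. An upper bound on the mass

**Result 3.** *A double-peak black hole satisfies $\alpha+\beta>M^2$ if $\alpha\ge0$. It satisfies $\beta>0$ and $\beta-\alpha>M^2$ if $\alpha<0$. In all cases*
$$
M^2<|\alpha|+|\beta|, \tag{17}
$$
*and the right-hand side cannot be multiplied by any constant smaller than one.*

The inequalities are proved in Appendix A. Optimality follows from Result 4 below.

It was pointed out in Ref. [1] that a large hair can deform a supermassive black hole substantially even when the coupling is small. Equation (17) shows that no amount of hair can produce a second peak in that regime. For M87*, a double peak would require $\sqrt{|\alpha|+|\beta|}\gtrsim10^{10}$ km.

The hair is nevertheless essential. If $\alpha=0$ or $Q=M$, then $P=(\alpha+\beta)m^2$. At a horizon, Eq. (6) gives $\alpha+\beta=r_h(2M-r_h)\le M^2$, and Result 3 rules out a double peak.

### D. The pure vector–tensor theory

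**Result 4.** *For $\beta=0$, a double-peak black hole of mass $M$ exists for some $Q$ if and only if*
$$
M^2<\alpha<\frac{48}{25}M^2. \tag{18}
$$

Here $\kappa=0$, and $(a,b,c)=(2\alpha Q^2,4\alpha Q,2\alpha)$ does not depend on $M$. Write $\lambda=\alpha/Q^2$. The positive root of $G$ is $\xi_2=\alpha Q$, where $K=27(\alpha Q)^{4/3}$. Equation (13) therefore reduces to $\alpha>0$, $Q>0$ and $\lambda<64/27$.

We use $z\in(1,\infty)$ as the radial coordinate, so that $z=3$ at $\xi_2$. Then
$$
r^3=\frac{8\alpha Q}{z^2-1},\qquad \mathcal H=\frac r2+Q\frac{z-1}{z+1},\qquad \mathcal M=\frac r3+Q\frac{z-1}{z},\qquad y(0)=Q. \tag{19}
$$

*Lower bound.* The inequality $\mathcal H>Q$ is equivalent to $\lambda>8(z-1)/(z+1)^2$. The right-hand side has its maximum, equal to one, at $z=3$. Also $\mathcal M(r_-)>\mathcal M(0)=Q$. By Eq. (16), the window (15) is nonempty exactly when $1<\lambda<64/27$. Inside the window,
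$$
Q<M<\mathcal H\big|_{z=3}=\tfrac12Q\,(1+\lambda^{1/3}). \tag{20}
$$
Hence $\alpha/M^2>4\lambda/(1+\lambda^{1/3})^2>1$.

*Upper bound.* At the stable photon sphere, $\mathcal M=M$ and $K<18a$. Using Eq. (19) to eliminate $\alpha$ and $Q$, we find
$$
\alpha=\frac{3r^3(z-1)^2(z+1)}{8z(3M-r)},\qquad r<\frac{9M(z+1)}{2z^2+3z+3}.
$$
The first expression increases with $r$, so
$$
\frac{\alpha}{M^2}<\mathcal A(z)=\frac{729\,(z-1)^2(z+1)^4}{16z^3(2z^2+3z+3)^2}. \tag{21}
$$
Its logarithmic derivative is
$$
\frac{1}{\mathcal A}\frac{d\mathcal A}{dz}=\frac{(3-z)(2z^3+7z^2+4z+3)}{z(z^2-1)(2z^2+3z+3)},
$$
and therefore $\mathcal A(z)\le\mathcal A(3)=48/25$.

*Existence.* The double-peak set in the $(\lambda,M/Q)$ plane is open. It consists of one nonempty interval over each $\lambda\in(1,64/27)$, so it is connected. As $\lambda\to1$, Eq. (20) gives $\alpha/M^2\to1$. As $\lambda\to64/27$, both $r_\pm$ tend to $4Q/3$, so $M\to10Q/9$ and $\alpha/M^2\to48/25$. Every intermediate value is attained by continuity, which completes the proof.

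The ends of the window lie on the line $Q=M$ and on two rational curves. Two photon spheres merge on
$$
\frac\alpha{M^2}=\mathcal A(z),\qquad \frac QM=\frac{2z^3}{(z-1)(2z^2+3z+3)},
$$
and the stable sphere becomes an extremal horizon on
$$
\frac\alpha{M^2}=\frac{27(z-1)^2}{z(z+3)^2},\qquad \frac QM=\frac{z(z+1)}{(z-1)(z+3)}.
$$
The first curve meets $Q=M$ at $\alpha=3\sqrt3M^2/4$. This is the known limit for photon spheres around the naked singularities of four-dimensional Einstein–Gauss–Bonnet gravity [14].

## V. Optical effects of the Proca hair

### A. Two-boundary shadows

Let $l_{\rm in}$ and $l_{\rm out}$ be the critical impact parameters of the two unstable spheres. The shadow radius is the smaller of the two.

If $l_{\rm in}<l_{\rm out}$, rays with $l_{\rm in}<l<l_{\rm out}$ pass the outer barrier and are reflected by the inner one. This produces the two boundaries and the additional images described in Refs. [5, 9]. Otherwise, every incoming ray that passes the outer barrier is captured.

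**Result 5.** *At fixed $(a,b,c)$ with a nonempty window, the shadow has two boundaries exactly for $M_{\min}<M<M_*$, with a single threshold $M_*\in[M_{\min},M_{\max}]$. If $M_*$ lies inside the window, it is fixed by the equal-area rule*
$$
\int_{r_{\rm in}}^{r_{\rm out}}\frac{\mathcal M-M_*}{r^4}\,dr=0. \tag{22}
$$
*For $\kappa\le0$ one always has $M_*>M_{\min}$.*

By Eq. (9), the value of $V$ at a photon sphere $r_i$ changes with the mass at the rate
$$
\frac{dV(r_i)}{dM}=-\frac2{r_i^3}. \tag{23}
$$
Thus $V(r_{\rm in})-V(r_{\rm out})$ strictly decreases with $M$. Integrating $V'$ shows that it vanishes precisely when Eq. (22) holds.

Now let $\kappa\le0$ and $M\downarrow M_{\min}$.

- If $M_{\min}=\mathcal M(r_+)$, the outer two spheres merge and $V(r_{\rm out})-V(r_{\rm st})\to0$. Meanwhile $V(r_{\rm in})-V(r_{\rm st})$ is positive and grows, by Eq. (23).
- If $M_{\min}=y(0)$, we use $\mathcal H-y(0)=r/2+O(r^{3/2})$ at small $r$. It implies $V(r_{\rm in})=\max_{r<r_-}V\to\infty$, while $V(r_{\rm out})$ stays bounded.

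In either case the inner peak is eventually the higher one, which proves the result.

For $\beta=0$, the two-boundary set is therefore also open, with one nonempty interval over each $\lambda\in(1,64/27)$. The existence argument of Sec. IV D applies to it unchanged. Equation (18) is thus also the exact range in which two-boundary shadows occur.

### B. Critical impact parameters

**Result 6.** *Every double-peak black hole satisfies $4M<l_{\rm out}<3\sqrt3M$. For $\kappa\le0$,*
$$
\frac{12\sqrt3}{5}M<l_{\rm out}<3\sqrt3M, \tag{24}
$$
*and both constants in Eq. (24) are optimal.*

Fix $(a,b,c)$. For every $M\ge\mathcal M(r_+)$, let $r_{\rm out}$ be the solution of $\mathcal M=M$ in $[r_+,\infty)$, and put $U=M^2V(r_{\rm out})$. At this point $r=3m-3y/z$, so Eq. (23) gives
$$
\frac{dU}{dM}=\frac{2M}{r^3}(r-2m-M)=-\frac{2My}{r^3}\Big(1+\frac3z\Big)<0.
$$
As $M\to\infty$ we have $U\to1/27$. Hence $U>1/27$, which is the upper bound on $l_{\rm out}$.

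For the lower bound it suffices to estimate $U$ at $r=r_+$, $M=\mathcal M(r_+)$. There $18a=z^3r^4$. With $B=b/x$, Eqs. (3) and (8) give $M/r=(1+X)/3$ and
$$
27U=\Pi=\Big(1-\frac{2X}{1+z}\Big)(1+X)^2,\qquad X=\frac{z^2(1+z)}{3(1+z+B)}>0. \tag{25}
$$
At fixed $z$, the function $\Pi$ increases for $X<z/3$ and decreases for $X>z/3$.

Let $\kappa\le0$. Then $z^2=1+2B-16\kappa/x^2\ge1+2B$. Also $G>0$ at $r_+$, which means $9(1+B)>5z^2$. Together these imply $z<3$ and $X\ge2z^2/[3(1+z)]$.

For $z\le1$, maximizing over $X$ gives
$$
\Pi\le\frac{(3+z)^3}{27(1+z)}\le\frac{32}{27}.
$$
For $1\le z<3$, the lower bound on $X$ is at least $z/3$, so
$$
\Pi\le\frac{(3+6z-z^2)(3+3z+2z^2)^2}{27(1+z)^4}.
$$
The logarithmic derivative of the right-hand side is
$$
(6-2z)\left[\frac1{3+6z-z^2}-\frac1{3+6z+5z^2+2z^3}\right]>0,
$$
and its value at $z=3$ is $25/16$. Thus $U<25/432$ in both ranges of $z$, which is the lower bound in Eq. (24). The case $\kappa>0$ is treated in Appendix B.

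The lower constant in Eq. (24) is approached for $\beta=0$ and $\lambda\to64/27$, where $r_{\rm out}\to6M/5$ and $f(r_{\rm out})\to1/12$. The upper constant is approached by the family constructed next.

### C. Size of the shadow

In contrast to $l_{\rm out}$, the inner critical impact parameter is unrestricted.

**Result 7.** *For any $M>0$, $l>0$ and $\epsilon>0$, there is a double-peak black hole with $\alpha<0<\beta$, $l_{\rm in}=l$ and $l_{\rm out}>3\sqrt3M-\epsilon$. In particular, the radii of two-boundary shadows fill exactly the interval $(0,3\sqrt3M)$.*

Choose $2M<r_0<3M$ and $0<m_0<r_0/3$. Set
$$
b=-r_0^3,\qquad c=-\frac{r_0^3}{M-m_0},
$$
and let $a\downarrow0$. Then $r_s=0$ and $0\le D-|x+b|\le2\sqrt{a|c|}$. The mass function converges uniformly, and the limiting metric function is
$$
f_0=\begin{cases}1-\dfrac{2m_0}{r}-\dfrac{2(M-m_0)}{r_0^3}\,r^2,& r\le r_0,\\[2mm] 1-\dfrac{2M}{r},& r\ge r_0.\end{cases} \tag{26}
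$$
This is a Schwarzschild–de Sitter core inside a Schwarzschild exterior. It resembles models in which a shell of matter adds inner rings to the image [15], but here no external matter is present.

The potential $f_0/r^2$ is negative at small $r$ and positive on $[3m_0,\infty)$. It has strict maxima at $3m_0$ and $3M$, of heights
$$
\frac1{27m_0^2}-\frac{2(M-m_0)}{r_0^3}\qquad\text{and}\qquad\frac1{27M^2}. \tag{27}
$$
The sign change, the positivity and the two maxima persist for small $a>0$. By the zero counting of Secs. IV A and IV B, the solution is a double-peak black hole.

Equation (7) shows that it has finite couplings, which tend to
$$
\alpha=-\frac{r_0^3(M+m_0)^2}{8Mm_0(M-m_0)},\qquad \beta=\frac{r_0^3(M-m_0)}{8Mm_0},\qquad Q=M\,\frac{M-m_0}{M+m_0}. \tag{28}
$$

As $m_0$ runs from $0$ to $r_0/3$, the inner height in Eq. (27) falls from infinity to $(r_0-2M)/r_0^3$. Choose $r_0$ so close to $2M$ that this last value is below $l^{-2}$. Then choose a closed interval of $m_0$ over which the inner height crosses $l^{-2}$. The convergence is uniform on that interval. For all sufficiently small $a$, the intermediate value theorem therefore gives an $m_0$ with $l_{\rm in}=l$, and $l_{\rm out}\to3\sqrt3M$ as $a\to0$. Together with Result 6, this proves the statement.

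Taking $m_0\to M$ with $3m_0<r_0<3M$ in Eq. (28) gives $\beta/M^2\to0$. Thus $\beta>M^2$ is not necessary for a double peak even when $\alpha<0$.

Result 7 also shows that the small shadow of the example in Ref. [9], with $l_{\rm in}\simeq1.04M$, is not a general feature of the effect. Both boundaries can lie arbitrarily close to the Schwarzschild value. A measurement of the shadow size consistent with Schwarzschild cannot, by itself, exclude the double-peak regime.

## VI. Conclusions

We have classified the photon spheres of the static black holes with primary Proca hair for all couplings and all values of the hair. The main findings are:

- There are at most three photon spheres. Equations (13) and (15) are necessary and sufficient for a double peak, and a single threshold decides whether the shadow has two boundaries.
- A double peak requires $M^2<|\alpha|+|\beta|$, with an optimal constant, regardless of $Q$.
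- Neither $\alpha<0$ nor $\beta>M^2$ is needed. The vector field alone produces the effect, exactly for $M^2<\alpha<48M^2/25$.
- The outer critical impact parameter lies between $4M$ and $3\sqrt3M$, while the shadow radius can take any value below $3\sqrt3M$.

We do not claim that the constant $4$ is optimal for $\kappa>0$. All of our statements concern null geodesics of the background, and they do not imply dynamical stability. In particular, an obstruction in the axial perturbations of the $\beta=0$ theory has been reported in Ref. [12]. A corresponding classification for massive particles and for rotating solutions is left for future work.

## Appendix A: Proof of the mass bound

Set $M=1$ and $s=\alpha+\beta$. A double peak requires $a>0$ and $G(r_-^3)<0$ with $r_->r_h$. It therefore suffices to show that $G>0$ outside the horizon whenever $a>0$ and the inequalities of Result 3 fail.

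For $a>0$, the mass function increases from $h=r_h/2$ to $1$ across the exterior. By Eq. (6), $f$ has the sign of
$$
N(m)=P(m)-4m^3(1-m)=m^2(2m-1)^2+P(m)-m^2. \tag{A1}
$$
Hence $N(h)=0$, $N>0$ on $(h,1)$, and $N'(h)\ge0$. In this Appendix, primes denote derivatives with respect to the argument.

**Case $\alpha\ge0$, $s\le1$.** The function $P(m)-m^2$ is concave and nonnegative at $m=0$. If $h<1/2$, it is positive at $m=1/2$, where it equals $N$. It is then positive at $h$, contradicting $N(h)=0$. Therefore $h\ge1/2$.

Evaluate all quantities at the horizon, where $x=8h^3\ge1$, and put $\tau=y/h=(1-h)/h\in(0,1]$. By Eq. (6), the condition $N'(h)\ge0$ reads $z\ge3\tau$. The condition $P(0)=P(h)-hP'(h)+sh^2\ge0$ reads
$$
s\ge\frac{x}{2h}(z-1-\tau)=\frac{4(z-1-\tau)}{(1+\tau)^2}. \tag{A2}
$$
Since $s\le1$, we obtain
$$
3\tau\le z\le z_1=\tfrac14(1+\tau)(5+\tau)\le3.
$$

Using $x+b=zx+4sy$ and Eq. (A2) in Eq. (11), we find
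$$
\frac{4G}{x^2}=z(9-5z)+\frac{36sy}{x}\ \ge\ \Gamma(z)=z(9-5z)+18\tau(z-1-\tau).
$$
The function $\Gamma$ is concave, and it is nonnegative at both ends of the allowed interval:
$$
\Gamma(3\tau)=9\tau(1-\tau),\qquad \Gamma(z_1)=\tfrac1{16}(1-\tau^2)(55-12\tau+5\tau^2).
$$
Hence $G\ge0$ at the horizon. Moreover, $b=(z-1)x+4sy\le2x+2\le4x$ there, so $G'=2x-b/4>0$. It follows that $G>0$ throughout the exterior.

**Case $\alpha=-A<0$.** The condition $a>0$ forces $\beta>0$. Suppose that $\beta+A\le1$. Then $N(1/2)\le(\beta-1)/4<0$, so $h>1/2$. Write $r_h=2h=1+u$ with $0<u<1$.

The equation $N(h)=0$ gives
$$
A(h-q)^2=h^2(u^2+\beta-1)\le h^2(u^2-A).
$$
Consequently,
$$
\sqrt A\,|q|\le h\big(\sqrt A+\sqrt{u^2-A}\big)\le\sqrt2\,hu.
$$
This bounds both coefficients of $G$:
$$
-20\kappa=20\beta Aq^2\le10r_h^2u^2,
$$
$$
\frac b4=\beta-A+Aq\le1-2A+\sqrt{2A}\,hu\le1+\frac{r_h^2u^2}{16}.
$$
Therefore
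$$
G(r_h^3)\ge r_h^6-r_h^3-\frac{r_h^5u^2}{16}-10r_h^2u^2=r_h^2u\left[2+(1-2u)^2+u^3-\frac{r_h^3u}{16}\right]>0,
$$
because $r_h^3u<8$. Since $G(0)=20\kappa\le0$, the larger root of $G$ lies below $r_h^3$. Again $G>0$ throughout the exterior.

## Appendix B: The outer critical curve for $\kappa>0$

For $\kappa>0$ both roots of $G$ are positive, so $b>0$. At $r_+$ we have $x>\xi_2>b/8$, and hence $0<B<8$. Equation (13) gives $16\kappa<b^2/80$, so
$$
z^2>1+2B-\frac{B^2}{80}>1+\frac{19}{10}B.
$$
It follows that $z>1$ and
$$
X>\frac{19z^2}{3(10z+9)}>\frac z3.
$$
Equation (25) then yields
$$
\Pi<\frac{(27+57z-8z^2)(27+30z+19z^2)^2}{27(1+z)(10z+9)^3}.
$$

The right-hand side is smaller than $27/16$, as shown by the identity
$$
\begin{aligned}
&729(1+z)(10z+9)^3-16(27+57z-8z^2)(27+30z+19z^2)^2\\
&\quad=46208\,z^2(z^2-2z-5)^2+1520z^5+938223z+216513\\
&\qquad+z^2\,(57144z^2-268492z+368410).
\end{aligned}
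$$
The last quadratic has negative discriminant, so the whole expression is positive for $z>0$. Thus $U<1/16$, that is, $l_{\rm out}>4M$.
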